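\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{mathptmx}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\hm}{\mathcal H}
\newcommand{\fconvz}{{\mathrm{Conv}_{\leq 0}(\R^n)}}
\newcommand{\Cr}{C_{\mathrm{rec}}(\Rn)}
\newcommand{\oZ}{\operatorname{Z}}
\newcommand{\oVb}{\overline{\operatorname{V}}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\ind}{{\mathbf{I}}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\dom}{\operatorname{dom}}

\title{A Dissection Proof of the\\ Wulff-type Inequality for Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Wulff-type inequality of Mussnig and Ulivelli for convex functions, including its equality cases. Neither Wulff's theorem nor the Brunn--Minkowski inequality is assumed. Instead, we cut a single simplex out of a convex body. The resulting estimate identifies the sharp constant and, combined with Helly's theorem, also the extremizers.
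\end{abstract}

{\small\tableofcontents}

\section{Introduction}
\subsection{Geometric Inequalities}
Let $N\geq 2$. In this note, a \textit{convex body} is a compact, convex subset of $\R^N$ with non-empty interior. For convex bodies $K$ and $L$, set
\begin{equation}
\label{eq:def_v}
V(K,L)=\frac 1N\int_{\bd K} h_L(\nu_K(\xi))\d\hm^{N-1}(\xi),
\end{equation}
where $h_L(\nu)=\max_{\zeta\in L}\langle \zeta,\nu\rangle$ is the \textit{support function} of $L$, the vector $\nu_K(\xi)$ is the outer unit normal to $K$ at $\xi$, and $\hm^{N-1}$ is Hausdorff measure. This number is the mixed volume $V(K,\ldots,K,L)$, but we use nothing about it beyond \eqref{eq:def_v}. \textit{Minkowski's first inequality} compares it with the volume $V_N$.

\begin{theorem}
\label{thm:minkowski}
If $K,L\subset\R^N$ are convex bodies, then
\[
V(K,L)\geq V_N(K)^{\frac{N-1}{N}}\,V_N(L)^{\frac 1N},
\]
with equality if and only if $K=\lambda L+v$ for some $\lambda>0$ and $v\in\R^N$.
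\end{theorem}

This inequality is the substance of \textit{Wulff's theorem} for convex bodies. It is usually obtained by differentiating the Brunn--Minkowski inequality, which in turn is proved by induction on the dimension, by symmetrization, or by approximation with unions of boxes; see \cite{Gardner} and \cite[Chapter 7]{Schneider}. A more direct route, due to Gromov \cite{Gromov}, applies the divergence theorem to a transport map. In each approach the equality cases require further work; see, for example, \cite{Brothers_Morgan,FMP,Klain_equality}.

\subsection{Wulff-type Inequalities}
Mussnig and Ulivelli \cite{MU} found a version of Wulff's theorem for functions. Let $\fconvz$ consist of the lower semicontinuous, convex functions $u\colon\Rn\to(-\infty,\infty]$ such that $\dom(u)=\{u<\infty\}$ is non-empty and compact and $u\leq 0$ on $\dom(u)$. Let $\Cr$ consist of the continuous functions $\varphi\colon\Rn\to\R$ whose \textit{recession function}
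\[
\rho_\varphi(y)=\lim\nolimits_{t\to\infty}\frac{\varphi(ty)}{t},\qquad y\in\Rn,
\]
exists, is continuous, and differs from $\varphi$ by a bounded function. For such $u$ and $\varphi$, volume and anisotropic surface area are replaced by
\[
\oVb_{n+1}(u)=\int_{\dom(u)}|u(x)|\d x
\]
and
\begin{equation}
\label{eq:def_z}
\oZ_\varphi(u)=\int_{\dom(u)}\varphi(\nabla u(x))\d x+\int_{\bd(\dom(u))}|u(x)|\,\rho_\varphi(\nu_{\dom(u)}(x))\d\hm^{n-1}(x).
\end{equation}
If $\dom(u)$ lies in a hyperplane with unit normal $z$, then \eqref{eq:def_z} is understood as $(\rho_\varphi(z)+\rho_\varphi(-z))\int_{\dom(u)}|u|\d\hm^{n-1}$. Finally, $\varphi^*(x)=\sup_{y\in\Rn}(\langle x,y\rangle-\varphi(y))$ is the \textit{convex conjugate} of $\varphi$, and $\ind_A$ equals $0$ on $A$ and $\infty$ elsewhere. Our aim is a simple proof of the following result, which is \cite[Theorem 1.1]{MU}.

\begin{theorem}
\label{thm:main}
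Let $\varphi\in\Cr$ satisfy $\varphi(y)\geq c\sqrt{1+|y|^2}$ on $\Rn$ with a constant $c>0$, and put $u_\varphi=\varphi^*+\ind_{\{\varphi^*\leq 0\}}$. Then every $u\in\fconvz$ satisfies
\begin{equation}
\label{eq:main}
\left(\frac{\oZ_\varphi(u)}{\oZ_\varphi(u_\varphi)}\right)^{\frac 1n}\geq\left(\frac{\oVb_{n+1}(u)}{\oVb_{n+1}(u_\varphi)}\right)^{\frac{1}{n+1}}.
\end{equation}
Among the functions with $\oVb_{n+1}(u)>0$, equality is attained precisely by $u(x)=\lambda\,u_\varphi(\frac{x-x_o}{\lambda})$ with $\lambda>0$ and $x_o\in\Rn$. Moreover, $u_\varphi=\varphi^*$ whenever $\rho_\varphi\leq\varphi$.
\end{theorem}

The proof in \cite{MU} passes to reflection-symmetric bodies in $\R^{n+1}$ and then quotes Wulff's theorem together with its equality cases. We keep the idea of passing to $\R^{n+1}$, for which see also \cite{Klartag}. Section~\ref{se:wulff} carries it out directly, without reflections or Monge--Amp\`ere measures. The main simplification, however, concerns the geometric inequality, which we prove from scratch.

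\subsection{Dissections}
Suppose that $K$ and $L$ have the same volume. If both are cut by parallel hyperplanes into pieces of matching volumes, then the contributions of the new faces to \eqref{eq:def_v} cancel. At most $N+1$ such cuts isolate any given simplex in $K$, and for a simplex Theorem~\ref{thm:minkowski} is immediate. We make no attempt to analyze the remaining pieces and simply estimate them with the unknown best constant $m\in[0,1]$. Since the simplex can carry a fixed proportion $\gamma>0$ of the volume, we get $m\geq m+(1-m)\gamma$, and hence $m=1$. In the case of equality, the same estimate shows that every simplex in $K$ has a translate in $L$. By Helly's theorem, so does $K$.

Thus a single estimate, \eqref{eq:key} below, gives both the inequality and its extremizers. There is no induction on the dimension, transport map, symmetrization, approximation of bodies, or variation of volume. Even Minkowski addition and the inequality of arithmetic and geometric means are not needed.

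\medskip

The ingredients have precedents. Cutting two sets in equal proportions goes back to Brunn and is the basis of the proof of the Brunn--Minkowski inequality by Hadwiger and Ohmann \cite{Hadwiger_Ohmann}. The closest earlier work appears to be that of Malyshev \cite{Malyshev_20,Malyshev_22}, which we know only from its abstracts. He proves the Brunn--Minkowski theorem, with its equality case, by repeated cuts of this kind, and in \cite{Malyshev_20} he does so by successively partitioning a polytope into simplices (cf.\ Tverberg \cite{Tverberg}). The link between simplices, mixed volumes, and containment is due to Lutwak \cite{Lutwak}, and our application of Helly's theorem is Klain's criterion on inscribed simplices \cite{Klain_simplices}. What we have not seen elsewhere is the argument with the best constant in \eqref{eq:key}, which replaces a full dissection by the removal of one simplex.

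\section{Preliminaries}
\label{se:preliminaries}
Let $K\subset\R^N$ be a convex body. Its outer unit normal is unique at $\hm^{N-1}$-almost every boundary point, and by the divergence theorem,
\begin{equation}
\label{eq:div}
\int_{\bd K}\langle\lambda\xi+v,\nu_K(\xi)\rangle\d\hm^{N-1}(\xi)=\lambda N\,V_N(K)
\end{equation}
for $\lambda\in\R$ and $v\in\R^N$. Consequently,
\begin{equation}
\label{eq:basic}
V(K,\lambda K+v)=\lambda V_N(K)\qquad\text{and}\qquad V(K,L)\geq 0
\end{equation}
for every $\lambda>0$ and every convex body $L$. The first relation follows from $h_K(\nu_K(\xi))=\langle\xi,\nu_K(\xi)\rangle$, and the second from \eqref{eq:div} with $\lambda=0$ and $v\in L$.

\medskip

All simplices below are $N$-dimensional. It is well known that $K$ contains a simplex $T$ with
\begin{equation}
\label{eq:large}
V_N(T)\geq\gamma\,V_N(K),\qquad\text{where }\gamma=\frac{1}{2^N N!}.
\end{equation}
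Indeed, let $T\subseteq K$ be a simplex of maximal volume, with vertices $\xi_0,\ldots,\xi_N$, and write $\xi\in K$ as $\xi_0+\sum_{i=1}^N t_i(\xi_i-\xi_0)$. Replacing the vertex $\xi_i$ by $\xi$ multiplies the volume of $T$ by $|t_i|$, so $|t_i|\leq 1$. Hence $K$ lies in a parallelepiped of volume $2^N N!\,V_N(T)$.

\medskip

We also use \textit{Helly's theorem} (see \cite{DGK}): if any $N+1$ members of a family of compact, convex sets in $\R^N$ have a common point, then the whole family has a common point.

\section{Dissections}
\label{se:dissections}
\subsection{Cuts and Simplices}
We call a pair $(K,L)$ of convex bodies \textit{balanced} if $V_N(K)=V_N(L)$.

\begin{lemma}
\label{le:cut}
Let $(K,L)$ be balanced. If a hyperplane cuts $K$ into convex bodies $K^-$ and $K^+$, then a parallel hyperplane cuts $L$ into convex bodies $L^-$ and $L^+$ such that $(K^-,L^-)$ and $(K^+,L^+)$ are balanced and
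\[
V(K,L)\geq V(K^-,L^-)+V(K^+,L^+).
\]
\end{lemma}
\begin{proof}
Let $z$ be the outer unit normal of $K^-$ along the common face $F=K^-\cap K^+$. By continuity, there is $\beta\in\R$ such that
\[
L^-=\{\zeta\in L:\langle\zeta,z\rangle\leq\beta\}\quad\text{and}\quad L^+=\{\zeta\in L:\langle\zeta,z\rangle\geq\beta\}
\]
have the volumes of $K^-$ and $K^+$, respectively. Up to null sets, the boundaries of $K^-$ and $K^+$ together consist of $\bd K$, with unchanged normals, and two copies of $F$, with normals $z$ and $-z$. Since $h_{L^\pm}\leq h_L$, the set $\bd K$ contributes at most $V(K,L)$ to $V(K^-,L^-)+V(K^+,L^+)$. The two copies of $F$ cancel, because $h_{L^-}(z)+h_{L^+}(-z)=\beta-\beta=0$.
\end{proof}

\begin{lemma}
\label{le:simplex}
If $(T,M)$ is balanced and $T$ is a simplex, then $V(T,M)\geq V_N(T)$. If equality holds, then $M$ is a translate of $T$.
\end{lemma}
\begin{proof}
Consider the $N+1$ supporting half-spaces of $M$ whose outer normals are the facet normals of $T$. Their intersection is a simplex $\lambda T+v\supseteq M$ with $\lambda>0$, whose support function agrees with $h_M$ at these normals. By \eqref{eq:def_v} and \eqref{eq:basic},
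\[
V(T,M)=V(T,\lambda T+v)=\lambda V_N(T).
\]
Since $M\subseteq\lambda T+v$ and $V_N(M)=V_N(T)$, we have $\lambda\geq 1$, and $\lambda=1$ forces $M=T+v$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:minkowski}}
Homothetic bodies give equality by \eqref{eq:basic}. Both sides of the inequality are $1$-homogeneous in $L$, so it suffices to consider balanced pairs. Put
\[
m=\inf\left\{\frac{V(K,L)}{V_N(K)}:(K,L)\text{ is balanced}\right\}.
\]
By \eqref{eq:basic} we have $0\leq m\leq 1$.

Let $(K,L)$ be balanced and let $T\subseteq K$ be any simplex. Cut $K$ along a facet hyperplane of $T$, and cut $L$ as in Lemma~\ref{le:cut}. Keep the pair whose first member contains $T$ and set the other pair aside. Repeat this with the pair that was kept and the next facet hyperplane, skipping any hyperplane that misses the interior of the current piece of $K$. Once all facets have been used, we are left with a balanced pair $(T,M)$ with $M\subseteq L$. The pairs set aside are balanced, and their first members have total volume $V_N(K)-V_N(T)$. By Lemma~\ref{le:cut} and the definition of $m$,
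\begin{equation}
\label{eq:key}
V(K,L)\geq m\big(V_N(K)-V_N(T)\big)+V(T,M).
\end{equation}

If $T$ is chosen as in \eqref{eq:large}, then \eqref{eq:key} and Lemma~\ref{le:simplex} give
\[
\frac{V(K,L)}{V_N(K)}\geq m+(1-m)\frac{V_N(T)}{V_N(K)}\geq m+(1-m)\gamma.
\]
Taking the infimum over all balanced pairs yields $m\geq m+(1-m)\gamma$. Thus $m=1$, which is the inequality.

Now let $(K,L)$ be balanced with $V(K,L)=V_N(K)$. For every simplex $T\subseteq K$, the estimate \eqref{eq:key} becomes $V_N(T)\geq V(T,M)$. By Lemma~\ref{le:simplex}, the body $L$ then contains a translate of $T$. In other words,
\[
(L-\xi_0)\cap\cdots\cap(L-\xi_N)\neq\emptyset
\]
whenever $\xi_0,\ldots,\xi_N\in K$ are affinely independent. Such tuples are dense in $K^{N+1}$ and $L$ is compact, so the same holds for all $\xi_0,\ldots,\xi_N\in K$. By Helly's theorem, there is a point $v$ that belongs to $L-\xi$ for every $\xi\in K$. Hence $K+v\subseteq L$, and since the volumes agree, $K+v=L$.
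\qed

\section{Wulff-type Inequalities}
\label{se:wulff}
\subsection{From Convex Functions to Convex Bodies}
Let $\varphi$ be as in Theorem~\ref{thm:main}. On the compact set $\Omega=\{\nu\in\mathbb{S}^n:\nu_{n+1}\leq 0\}\cup\{e_{n+1}\}$ of unit vectors in $\Rn\times\R$, define
\[
\eta(y,-r)=r\,\varphi(y/r)\quad\text{for }r>0,\qquad\eta(y,0)=\rho_\varphi(y),\qquad\eta(e_{n+1})=0.
\]
This function is continuous, since $|r\,\varphi(y/r)-\rho_\varphi(y)|\leq r\sup|\varphi-\rho_\varphi|$. The lower bound on $\varphi$ gives $\eta\geq c$ on $\Omega\setminus\{e_{n+1}\}$.

For $u\in\fconvz$, the set
\[
K_u=\{(x,t)\in\Rn\times\R:u(x)\leq t\leq 0\}
\]
is compact and convex, determines $u$, and has volume $\oVb_{n+1}(u)$.

\begin{lemma}
\label{le:boundary}
If $u\in\fconvz$ and $\oVb_{n+1}(u)>0$, then $\nu_{K_u}\in\Omega$ almost everywhere on $\bd K_u$, and
\[
\oZ_\varphi(u)=\int_{\bd K_u}\eta(\nu_{K_u}(\xi))\d\hm^n(\xi).
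\]
\end{lemma}
\begin{proof}
Write $D=\dom(u)$. The boundary of $K_u$ has three parts. The graph of $u$ over $\interior D$ has normal $(\nabla u,-1)/\sqrt{1+|\nabla u|^2}$ and area element $\sqrt{1+|\nabla u|^2}\d x$, so it contributes the first integral in \eqref{eq:def_z}. The vertical part has normal $(\nu_D(x),0)$ and height $|u(x)|$ over $x\in\bd D$, so it contributes the second. The top has normal $e_{n+1}$ and contributes nothing.
\end{proof}

The last step of the next proof is the standard computation of the volume of a Wulff shape (cf.\ \cite[Lemma 7.5.1]{Schneider}).

\begin{lemma}
\label{le:shape}
The function $u_\varphi$ belongs to $\fconvz$, and $W=K_{u_\varphi}$ is a convex body such that $h_W\leq\eta$ on $\Omega$. Furthermore, $\oZ_\varphi(u_\varphi)=(n+1)\oVb_{n+1}(u_\varphi)$.
\end{lemma}
\begin{proof}
We have
\begin{equation}
\label{eq:shape}
W=\{(x,t):\varphi^*(x)\leq t\leq 0\}=\{\xi:\langle\xi,\nu\rangle\leq\eta(\nu)\text{ for all }\nu\in\Omega\}.
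\end{equation}
Indeed, for $\xi=(x,t)$ the constraint with $\nu=e_{n+1}$ says that $t\leq 0$. The constraints with $\nu_{n+1}<0$ say that $\langle x,y\rangle-t\leq\varphi(y)$ for all $y\in\Rn$, that is, $\varphi^*(x)\leq t$. Those with $\nu_{n+1}=0$ follow from these by continuity.

By \eqref{eq:shape}, the set $W$ is closed and convex, and $h_W\leq\eta$ on $\Omega$. It is bounded since $\pm e_1,\ldots,\pm e_{n+1}\in\Omega$, and it contains the lower half of the centered ball of radius $c$. Thus $W$ is a convex body. The function $u_\varphi$ is convex, lower semicontinuous, and non-positive on its domain, which is the projection of $W$ to $\Rn$. Hence $u_\varphi\in\fconvz$.

Let $\xi\in\bd W$. The non-negative, continuous function $\nu\mapsto\eta(\nu)-\langle\xi,\nu\rangle$ has a zero on the compact set $\Omega$, since otherwise $\xi$ would be an interior point of $W$. This zero is an outer normal to $W$ at $\xi$. Therefore $\eta(\nu_W(\xi))=\langle\xi,\nu_W(\xi)\rangle$ wherever the normal is unique, and the last claim follows from Lemma~\ref{le:boundary} and \eqref{eq:div}.
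\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The denominators in \eqref{eq:main} are positive by Lemma~\ref{le:shape}, and $\oZ_\varphi(u)\geq 0$ since $\varphi$ and $\rho_\varphi$ are non-negative. We may thus assume that $\oVb_{n+1}(u)>0$. Lemma~\ref{le:boundary}, the bound $\eta\geq h_W$, and Theorem~\ref{thm:minkowski} with $N=n+1$ give
\[
\oZ_\varphi(u)\geq(n+1)\,V(K_u,W)\geq(n+1)\,\oVb_{n+1}(u)^{\frac{n}{n+1}}\,\oVb_{n+1}(u_\varphi)^{\frac{1}{n+1}}.
\]
Dividing by $\oZ_\varphi(u_\varphi)=(n+1)\oVb_{n+1}(u_\varphi)$ and taking $n$th roots, we obtain \eqref{eq:main}.

If equality holds, then Theorem~\ref{thm:minkowski} shows that $K_u=\lambda W+(x_o,t_o)$ for some $\lambda>0$ and $(x_o,t_o)\in\Rn\times\R$. The last coordinate has maximum $0$ on both $K_u$ and $W$, so $t_o=0$. This means that $u(x)=\lambda\,u_\varphi(\frac{x-x_o}{\lambda})$ for $x\in\Rn$. Conversely, for such $u$ we have $K_u=\lambda W+(x_o,0)$, and by Lemma~\ref{le:boundary} both sides of \eqref{eq:main} equal $\lambda$.

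Finally, suppose that $\rho_\varphi\leq\varphi$ and that $\varphi^*(x)<\infty$. Dividing $\langle x,ty\rangle\leq\varphi(ty)+\varphi^*(x)$ by $t$ and letting $t\to\infty$ gives $\langle x,y\rangle\leq\rho_\varphi(y)\leq\varphi(y)$ for every $y\in\Rn$. Hence $\varphi^*(x)\leq 0$. So $\varphi^*$ is non-positive on its domain, and $u_\varphi=\varphi^*$.
\qed

\end{document}
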